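\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title[Area minimizers in the Gibbons--Hawking ansatz]{Symmetry breaking for area-minimizing surfaces in the Gibbons--Hawking ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the surfaces of least area in the homology classes of the multi-Eguchi--Hanson and multi-Taub--NUT spaces. For every number $k\geq4$ of centres, we find open sets of such spaces containing homologically area-minimizing surfaces that are neither circle-invariant nor holomorphic for any compatible complex structure. We also prove that every configuration of centres has a finite critical mass. Above it, the minimizers in all classes are the unions of holomorphic spheres given by optimal transport between the centres. Below it, this fails on an open cone of classes.
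\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact holomorphic curve in a K\"ahler manifold has least area in its homology class. A hyperk\"ahler $4$-manifold has a whole $2$-sphere of compatible complex structures, and one may ask whether the curves that they provide account for all area minimizers. This is closely related to Yau's question on the classification of stable minimal spheres in Ricci-flat K\"ahler manifolds \cite[Question 64]{Yau}. We call a cycle \emph{piecewise holomorphic} if it is an integer combination of compact curves, each holomorphic for some compatible complex structure. The complex structure is allowed to change from one curve to another.

In a flat $4$-torus, all minimizers are of this kind by a theorem of Micallef \cite{Mic}. The known exceptions in other hyperk\"ahler $4$-manifolds have two sources. One is the minimal sphere in the double cover of the Atiyah--Hitchin manifold \cite{MW93,TW}, which persists in spaces obtained from it by gluing \cite{Fos,Zhu}. The other is due to Micallef and Wolfson \cite{MW06}. In a K3 surface close to an orbifold, they lowered the area of a pair of holomorphic spheres by inserting a neck where their limits cross. Such ``recombination'' is also of interest in string theory \cite{DLMS}.

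The most explicit hyperk\"ahler $4$-manifolds with topology come from the Gibbons--Hawking ansatz \cite{GH}. A configuration $\bp=(p_1,\dots,p_k)$ of distinct points of $\R^3$, the \emph{centres}, and a number $m\geq0$, the \emph{mass}, determine a complete hyperk\"ahler manifold $X$. It has a circle action with quotient map $\pi:X\to\R^3$, and one fixed point over each centre. It is called multi-Eguchi--Hanson if $m=0$ and multi-Taub--NUT if $m>0$. The preimage $C_{ij}$ of the segment $[p_i,p_j]$ is a holomorphic sphere, or a chain of such spheres. Lotay and Oliveira \cite{LO} showed that these give all the compact circle-invariant minimal surfaces.

Trinca \cite{Tri} asked whether every compact minimal submanifold of $X$ is circle-invariant or contained in a circle-invariant one, and proved that this holds for $k\leq2$. Foscolo and Trinca \cite{FT} later found compact minimal surfaces that are not invariant in certain multi-Taub--NUT spaces with $k\geq4$. Their examples are unstable. To our knowledge, the invariant spheres have remained the only known compact stable minimal surfaces in these spaces, and it has been open whether all area minimizers are made of them.

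In this paper we show that they are not, and we describe how the answer depends on the mass.

\subsection*{Main results}
Throughout, minimizers are taken among compactly supported integral cycles in a given homology class. They exist, and they are sums of branched minimal surfaces (Proposition \ref{existence}).

\begin{thm}\label{main}
Let $k\geq4$ and $m\geq0$. There is a non-empty open set of configurations of $k$ centres for which $X$ contains a compact connected branched minimal surface that minimizes area in its homology class, and that is neither circle-invariant nor holomorphic for any compatible complex structure.
\end{thm}

Such a surface is stable, and the circle action moves it through a one-parameter family of minimizers.

To say when the invariant spheres do minimize, write the classes of $H_2(X;\Z)$ as formal sums $\alpha=\sum_ia_i[p_i]$ with $\sum_ia_i=0$, so that $C_{ij}$ represents $[p_j]-[p_i]$. Let $\mA(\alpha)$ be the least area in the class $\alpha$. The least area of a piecewise holomorphic cycle in this class is the transport cost
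\begin{equation}\label{cost}
\mW(\alpha)=2\pi\min\Big\{\sum_{i,j}n_{ij}|p_i-p_j|\;:\;n_{ij}\in\Z_{\geq0},\ \sum_{i,j}n_{ij}\big([p_j]-[p_i]\big)=\alpha\Big\}.
\end{equation}
A matrix $(n_{ij})$ attaining the minimum is an \emph{optimal plan}.

\begin{thm}\label{critical}
Every configuration $\bp$ has a critical mass $m_*(\bp)\in[0,\infty)$, depending lower semicontinuously on $\bp$, with the following properties.
\begin{enumerate}
\item If $m\geq m_*$, then $\mA(\alpha)=\mW(\alpha)$ for every class $\alpha$. If $m>m_*$, then the minimizers in every class are exactly the cycles $\sum n_{ij}C_{ij}$ given by optimal plans.
\item If $0\leq m<m_*$, then there is a non-empty open cone in $H_2(X;\R)$ in which all but finitely many integral classes satisfy $\mA(\alpha)<\mW(\alpha)$. Every minimizer in such a class has a component that is neither circle-invariant nor holomorphic.
\end{enumerate}
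\end{thm}

A single threshold thus works for all homology classes at once. By scaling, $m_*(\lambda\bp)=m_*(\bp)/\lambda$. Hence, for fixed $m>0$, case (1) solves the homological minimization problem completely once the configuration is dilated enough. This is the regime in which the unstable surfaces of \cite{FT} are constructed.

Although finite everywhere, the critical mass is not locally bounded. The next result shows this and provides the examples for Theorem \ref{main}.

\begin{thm}\label{unbounded}
Suppose that the centres $p_1,p_2,p_3,p_4$ of $\bp$ lie on a line in this order, and that
\begin{equation}\label{gap}
\frac{2}{|p_2-p_1|}>\frac{1}{|p_2-p_3|}+\frac{1}{|p_2-p_4|}.
\end{equation}
Let $\alpha=[p_3]+[p_4]-2[p_1]$ and $m\geq0$. Then there are arbitrarily small displacements of $p_3$ and $p_4$ after which $\mA(n\alpha)<\mW(n\alpha)$ for all large $n$.

Consequently, $m_*$ is unbounded in every neighbourhood of $\bp$. This applies to every configuration with five collinear centres, or with four equally spaced collinear ones.
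\end{thm}

The mechanism differs from that of \cite{MW06}. The optimal plan for $\alpha$ gives $C_{13}+C_{14}$. These two spheres meet at a fixed point, where their oriented tangent planes are complex lines for the linearized circle action and so form an area-minimizing pair. The area is saved elsewhere, near the centre $p_2$, which neither sphere touches and which does not appear in $\alpha$. Near $p_2$ there are holomorphic curves that take in a very thin bundle of $N-1$ sheets, and release $N$ sheets spread along a prescribed loop of size $\delta$. The spreading costs $O(\delta^2)$, uniformly in $N$. On the other hand, it shortens the way to $p_3$ and $p_4$, and for a suitable loop this saves an amount of order $N\delta^2$.

The total saving is nevertheless limited, whatever the number of centres.

\begin{proposition}\label{sqrt2}
In every multi-Eguchi--Hanson or multi-Taub--NUT space, $\mW(\alpha)/\sqrt2\leq\mA(\alpha)\leq\mW(\alpha)$ for every class $\alpha$.
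\end{proposition}

We leave some questions open. Clearly $m_*=0$ for $k=2$, but we do not know whether $m_*$ can be positive for $k=3$, or for an exactly collinear configuration. We also do not determine the genus of the surfaces in Theorem \ref{main}, or whether they are embedded.

\section{The Gibbons--Hawking Ansatz}

\subsection{Construction}
We follow the conventions of \cite[Section 2]{Tri}. Let $k\geq2$, let $U=\R^3\setminus\{p_1,\dots,p_k\}$, and set
\[
\phi_i=\frac{1}{2|x-p_i|},\qquad \Phi=\sum_{i=1}^k\phi_i,\qquad \phi=m+\Phi .
\]
The open set $X^\circ=\pi^{-1}(U)$ is a principal circle bundle. Its generator $\xi$ has period $2\pi$, and it carries a connection form $\eta$ with $d\eta=*d\Phi$. We omit $\pi^*$ when pulling back from $\R^3$. The metric and the K\"ahler forms are
\[
g_m=\phi^{-1}\eta^2+\phi\,g_{\R^3},\qquad \omega_i=dx_i\wedge\eta+\phi\,dx_j\wedge dx_l,
\]
where $(i,j,l)$ is a cyclic permutation of $(1,2,3)$. They extend smoothly over the fixed points, and the preimage of a small ball about a centre is a $4$-ball.

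We regard $X$, $\pi$ and $\eta$ as independent of $m$. This is legitimate because $\Phi^{-1}=g_0(\xi,\xi)$ and $\Phi^{-1}\eta=g_0(\xi,\cdot)$ are smooth on $X$, and
\[
g_m=g_0+m\,g_{\R^3}-\frac{m}{1+m\Phi^{-1}}\,(\Phi^{-1}\eta)^2 .
\]
The compatible complex structures correspond to the K\"ahler forms $\omega_e=\sum_ie_i\omega_i$, for unit vectors $e\in\R^3$. For the complex structure $I_1$ of $\omega_1$, the $(1,0)$-forms on $X^\circ$ are spanned by $\phi\,dx_1+i\eta$ and $dx_2+i\,dx_3$.

\subsection{Circle-invariant cycles}
For $x\in\R^3$, let $O(x)$ be the orbit $\pi^{-1}(x)$, viewed as a $1$-current oriented by $\xi$. It is zero if $x$ is a centre. For $x\neq x'$, let $C(x,x')$ be the surface $\pi^{-1}([x,x'])$, oriented by $(x'-x,\xi)$, and set $C(x,x)=0$. This surface is calibrated by $\omega_e$, with $e$ the direction of $x'-x$, and
\begin{equation}\label{cylinder}
\Area C(x,x')=2\pi|x-x'|,\qquad \partial C(x,x')=O(x')-O(x).
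\end{equation}
Moreover, $C(x,x')+C(x',x'')-C(x,x'')$ bounds the preimage of a triangle. The cycles $C_{ij}=C(p_i,p_j)$ generate $H_2(X;\Z)$, and give the description of this group used in the introduction.

\begin{lemma}[cf.\ \cite{LO,Tri}]\label{invariant}
A compact connected branched minimal surface in $X$ is circle-invariant if and only if it is holomorphic for some compatible complex structure. In that case its image is one of the spheres $C_{ij}$.
\end{lemma}
\begin{proof}
An invariant minimal surface lies over a straight line \cite[Section 4]{LO}, and hence is holomorphic. Conversely, after rotating $\R^3$, suppose that the surface is $I_1$-holomorphic. The holomorphic function $x_2+ix_3$ is then constant on it, so it lies in the preimage of a line. The compact irreducible curves in this preimage are the spheres joining consecutive centres.
\end{proof}

Together with \eqref{cylinder}, this shows that \eqref{cost} is the least area of a piecewise holomorphic cycle. In particular, $\mA\leq\mW$. Kantorovich duality, and the integrality of optimal network flows, give
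\begin{equation}\label{dual}
\mW(\alpha)=2\pi\max_{v\in\mathcal L}\sum_ia_iv_i,\qquad
\mathcal L=\{v\in\R^k: v_1=0,\ |v_i-v_j|\leq|p_i-p_j|\}.
\end{equation}
This formula extends $\mW$ to a norm on $H_2(X;\R)$, which does not depend on $m$.

\section{Area-Minimizing Cycles}

To avoid confusion with the parameter $m$, we write $\Area(T)$ for the mass norm of a $2$-current $T$.

\subsection{Existence and regularity}

\begin{proposition}\label{existence}
Every class in $H_2(X;\Z)$ contains a compactly supported integral cycle of least area. Every such cycle is a finite sum $\sum_l n_l\Sigma_l$, where the $n_l$ are positive integers and the $\Sigma_l$ are distinct compact connected oriented branched minimal surfaces. Each $\Sigma_l$ minimizes area in its own class.
\end{proposition}
\begin{proof}
Let $Y_R=\pi^{-1}(\{|x|\leq R\})$. By \cite[Section 4.3]{Tri}, there is $R_0$ such that $\partial Y_R$ is strictly convex for $R>R_0$, and such that $Y_{R_0}$ contains every compactly supported stationary integral varifold. For $R>R_0$, a minimizer among cycles in $Y_R$ exists by \cite{FF}. White's maximum principle \cite{Wh} shows that it does not touch $\partial Y_R$. It is therefore stationary in $X$, and lies in $Y_{R_0}$. Thus the least area is independent of $R$, which proves existence.

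The decomposition is the regularity theorem of Almgren and Chang \cite{Ch}; see also \cite{DSS}. Since the area of the sum is $\sum_ln_l\Area(\Sigma_l)$, no $\Sigma_l$ can be replaced by a smaller homologous cycle.
\end{proof}

Real cycles will be easier to construct than integral ones. We pass from the former to the latter by the following result.

\begin{thm}[Federer {\cite[5.8]{Fed}}]\label{federer}
Let $Y$ be a compact smooth domain in a Riemannian manifold, and let $\beta\in H_2(Y;\Z)$. As $n\to\infty$, the least area of an integral cycle of $Y$ in the class $n\beta$, divided by $n$, converges to the least area of a real normal cycle of $Y$ representing $\beta$.
\end{thm}

\subsection{Dependence on the parameters}
Let $\mB$ be the set of pairs $(\bp,m)$, with $m\geq0$, for which some integral class satisfies $\mA(\alpha)<\mW(\alpha)$.

\begin{lemma}\label{monotone}
The set $\mB$ is open. If $(\bp,m)\notin\mB$ and $m'>m$, then $(\bp,m')\notin\mB$, and every minimizer for $g_{m'}$ is piecewise holomorphic.
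\end{lemma}
\begin{proof}
The spaces with nearby parameters can be identified equivariantly so that the metrics vary continuously on compact sets. Then both $\mW(\alpha)$ and the area of a fixed cycle are continuous in $(\bp,m)$, so $\mB$ is open.

The forms $dx_i\wedge\eta$ and $\phi\,dx_j\wedge dx_l$ are an orthonormal basis of $\Lambda^2T^*X^\circ$. Hence the squared norm of a $2$-vector $P$ is
\[
\sum_i(dx_i\wedge\eta)(P)^2+(m+\Phi)^2\sum_{j<l}(dx_j\wedge dx_l)(P)^2 .
\]
For a $2$-plane, this is strictly increasing in $m$, unless the plane contains $\xi$, in which case it is constant. If $T$ is a $g_{m'}$-minimizer in the class $\alpha$, then
\[
\mW(\alpha)\geq\Area_{g_{m'}}(T)\geq\Area_{g_m}(T)\geq\mW(\alpha).
\]
So equality holds, and $\xi$ is tangent to the regular part of $T$. Each component of $T$ is therefore circle-invariant, and Lemma \ref{invariant} applies.
\end{proof}

\begin{definition}\label{defcritical}
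The \emph{critical mass} $m_*(\bp)\in[0,\infty]$ is the supremum of the $m$ with $(\bp,m)\in\mB$. It is $0$ if there is no such $m$.
\end{definition}

By Lemma \ref{monotone}, $(\bp,m)\in\mB$ if and only if $0\leq m<m_*(\bp)$. In particular, $m_*$ is lower semicontinuous.

\subsection{Circle-invariant calibrations}
For $E,b\in\R^3$, consider the $2$-form
\[
\sum_i\big(E_i\,dx_i\wedge\eta+b_i\,\phi\,dx_j\wedge dx_l\big).
\]
Splitting it into its self-dual and anti-self-dual parts shows that its comass is
\[
c(E,b)=\tfrac12\big(|E+b|+|E-b|\big)\leq\big(|E|^2+|b|^2\big)^{1/2}.
\]
Squaring twice, one finds that $c(E,b)\leq1$ if and only if
\begin{equation}\label{comass}
|E|\leq1,\qquad |b|\leq1,\qquad |E\times b|^2\leq(1-|E|^2)(1-|b|^2).
\end{equation}

\begin{lemma}\label{calibration}
Let $v\in\R^k$, let $f:\R^3\to\R$ be Lipschitz, and let
\[
V=-\sum_iv_i\nabla\phi_i+\curl A
\]
for some smooth vector field $A$ on $U$. Set $b=(f\nabla\Phi+V)/\phi$. If $c(\nabla f,b)\leq c_0$ almost everywhere, then every class $\alpha=\sum a_i[p_i]$ satisfies
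\[
2\pi\sum_ia_iv_i\leq c_0\,\mA(\alpha).
\]
\end{lemma}
\begin{proof}
We identify vector fields on $U$ with $1$-forms. Suppose first that $f$ is smooth. The form
\[
\Theta=d(f\eta)+*V=df\wedge\eta+*(f\nabla\Phi+V)
\]
is closed on $X^\circ$ and has comass $c(\nabla f,b)$. Its class in $H^2(X^\circ;\R)$ does not depend on $f$ or $A$. To compute this class, take $A=0$ and $f\equiv v_i$ near each $p_i$. Near $\pi^{-1}(p_i)$ the form then equals $\sum_{l\neq i}(v_i-v_l)*d\phi_l$, so it extends smoothly to $X$. Its integral over $C_{ij}$ is $2\pi(v_j-v_i)$. It follows that $T(\Theta)=2\pi\sum a_iv_i$ for all choices of $f$ and $A$, and for every cycle $T$ in the class $\alpha$ with compact support in $X^\circ$.

A small isotopy moves a minimizer off the fixed points and changes its area as little as we like. This proves the lemma for smooth $f$.

In general we mollify $f$. At a fixed point $x$, the comass is a convex function of the pair $(f(x),\nabla f(x))$, and this function depends continuously on $x\in U$. Hence the mollified forms have comass at most $c_0+o(1)$ over any compact subset of $U$, and the same argument applies.
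\end{proof}

\begin{proof}[Proof of Proposition \ref{sqrt2}]
Given $v\in\mathcal L$, choose a $1$-Lipschitz function $f$ on $\R^3$ with $f(p_i)=v_i$, and take $A=0$. Then
\[
\phi\,|b|=\Big|\sum_i(f-v_i)\nabla\phi_i\Big|\leq\sum_i|x-p_i|\,|\nabla\phi_i|=\Phi\leq\phi .
\]
So $c(\nabla f,b)\leq\sqrt2$, and we conclude by Lemma \ref{calibration} and \eqref{dual}.
\end{proof}

\section{Non-holomorphic Minimizers}\label{sectionbreaking}

In this section we prove Theorems \ref{unbounded} and \ref{main}. Fix $m\geq0$, and write points of $\R^3$ as $x=(s,y)$, with $s=x_1$ and $y=x_2+ix_3$. After a rigid motion, the four collinear centres are $(-d,0)$, $(0,0)$, $(d_3,0)$ and $(d_4,0)$, with $d,d_3,d_4>0$. Condition \eqref{gap} reads $2/d>1/d_3+1/d_4$.

For small $\delta>0$, we consider the configuration
\[
p_1=(-d,0),\qquad p_2=(0,0),\qquad p_3=(d_3,\delta y_3),\qquad p_4=(d_4,\delta y_4),
\]
where
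\[
y_3=\frac{d+d_3}{d},\qquad y_4=-\frac{d+d_4}{d}.
\]
Any other centres are left where they are. The class $\alpha=[p_3]+[p_4]-2[p_1]$ has a single source, so
\begin{equation}\label{Wexpansion}
\frac{\mW(\alpha)}{2\pi}=\sum_{j=3,4}|p_j-p_1|=\sum_{j=3,4}\Big(d+d_j+\frac{\delta^2y_j^2}{2(d+d_j)}\Big)+O(\delta^4).
\end{equation}

\subsection{The choice of a loop}
Let $D\subset\C$ be the open unit disc. Let $J_3$ and $J_4$ be the halves of $\partial D=\{e^{i\theta}\}$ on which $\cos\theta>0$ and $\cos\theta<0$, respectively.

\begin{lemma}\label{loop}
There is an injective holomorphic function $\psi$ on a neighbourhood of $\overline D$, with $\psi(0)=0$, such that for all small $\varepsilon>0$
\[
G:=\sum_{j=3,4}\bigg(\frac{y_j^2}{4(d+d_j)}-\frac{1}{2(d_j-\varepsilon)}\int_{J_j}|\psi-y_j|^2\,\frac{d\theta}{2\pi}\bigg)>0 .
\]
\end{lemma}
\begin{proof}
Let $\psi_0(\zeta)=\frac4\pi\arctan\zeta$, which maps $D$ conformally onto the strip $|\operatorname{Re}y|<1$. It belongs to the Hardy space $H^2$, and its real part is $1$ on $J_3$ and $-1$ on $J_4$. Since $\psi_0(0)=0$, its real and imaginary parts have the same norm in $L^2(\partial D)$. Since $\psi_0$ is odd, the two half circles contribute equally to these norms. Therefore
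\[
\int_{J_j}|\psi_0-y_j|^2\,\frac{d\theta}{2\pi}=\frac{(|y_j|-1)^2+1}{2}=\frac12\Big(\frac{d_j^2}{d^2}+1\Big).
\]
For $\psi=\psi_0$ and $\varepsilon=0$, this gives
\[
G=\sum_{j=3,4}\Big(\frac{d+d_j}{4d^2}-\frac{d_j}{4d^2}-\frac1{4d_j}\Big)=\frac14\Big(\frac2d-\frac1{d_3}-\frac1{d_4}\Big)>0 .
\]
The functions $\psi_0(t\,\cdot)$ converge to $\psi_0$ in $L^2(\partial D)$ as $t\nearrow1$. So we may take $\psi(\zeta)=\psi_0(t\zeta)$ with $t<1$ close to $1$.
\end{proof}

We now fix $\psi$ and $\varepsilon$, with $\varepsilon$ so small that all centres other than $p_2$ satisfy $|p_i|>2\varepsilon$. Let $B=\{|x|<\varepsilon\}$.

\subsection{Holomorphic coordinates near a centre}
The following coordinates are standard \cite{LeB}. We recall their construction because we need bounds that are uniform in $\delta$.

\begin{lemma}\label{coordinates}
There are constants $\rho,C_0>0$ such that, for all small $\delta$, the set $\pi^{-1}(B)$ has $I_1$-holomorphic coordinates $(z,w)$ with the following properties.
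\begin{enumerate}
\item We have $y=zw$, and the circle acts by $e^{it}\cdot(z,w)=(e^{it}z,e^{-it}w)$.
\item The image of $(z,w)$ contains the bidisc $\{|z|\leq\rho,\ |w|\leq\rho\}$.
\item On the disc $\{z=\rho,\ |w|\leq\rho\}$ we have $\omega_1\leq C_0\,dx_2\wedge dx_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s_i$ be the first coordinate of $p_i$. Put $\sigma_i=1$ if $s_i\leq0$, and $\sigma_i=-1$ otherwise. With $r=|x|$, define
\[
\tilde\tau=ms+\sum_{i\neq2}\frac{\sigma_i}2\log\big(|x-p_i|+\sigma_i(s-s_i)\big),\qquad \tau=\frac12\log(r+s)+\tilde\tau .
\]
The function $\tilde\tau$ is harmonic on $B$, and is bounded in $C^1(B)$ independently of $\delta$. The function $\tau$ is harmonic on the simply connected set $B'=B\setminus\{y=0,\ s\leq0\}$, and $\partial_s\tau=\phi$.

Write $\tau_2,\tau_3$ for the derivatives of $\tau$ in $x_2,x_3$. On $\pi^{-1}(B')$ consider
\[
\lambda=d\tau+i(\eta+\tau_2\,dx_3-\tau_3\,dx_2)=\phi\,ds+i\eta+(\tau_2-i\tau_3)\,dy .
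\]
This form has type $(1,0)$, and its period on an orbit is $2\pi i$. It is closed, because $d(\tau_2\,dx_3-\tau_3\,dx_2)=-*d\phi$. Hence $\lambda=dz/z$ for a holomorphic function $z$ of weight one with $|z|=e^\tau$. Setting $w=y/z$, we have
\begin{equation}\label{moduli}
|z|^2=(r+s)e^{2\tilde\tau},\qquad |w|^2=(r-s)e^{-2\tilde\tau}.
\end{equation}
Both functions are bounded, so they extend holomorphically across $\{y=0\}$ to all of $\pi^{-1}(B)$.

On each chord $\{y=\mathrm{const}\}$ of $B$, the function $|z|$ is strictly increasing where it is positive, and $|w|$ is strictly decreasing where it is positive. It follows that $(z,w)$ is injective, and hence biholomorphic onto its image. This proves (1).

By \eqref{moduli}, $|z|^2+|w|^2$ is bounded below by a fixed multiple of $r$, which gives (2) for small $\rho$. Finally, $\lambda$ vanishes on $\{z=\rho\}$, so there
\[
\omega_1=\big(\phi+\phi^{-1}(\tau_2^2+\tau_3^2)\big)\,dx_2\wedge dx_3 .
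\]
On this curve $r+s$ is bounded below by \eqref{moduli}. Thus $\phi$, $\phi^{-1}$ and $\nabla\tau$ are bounded independently of $\delta$, which proves (3).
\end{proof}

\subsection{A real competitor}
Fix an even integer $N\geq2$, to be chosen later independently of $\delta$. Consider the holomorphic map
\[
u(\zeta)=(z,w)=\Big(\rho\,\zeta^N,\ \frac{\delta\,\psi(\zeta)}{\rho\,\zeta^N}\Big),\qquad \zeta\in\overline D\setminus\{0\}.
\]
Along it, $y=\delta\psi(\zeta)$. Let $D_\delta\subset\overline D$ consist of $0$ and the points where $|w|>\rho$.

The function $\zeta^N/\psi(\zeta)$ vanishes only at $0$. Near $0$ it equals $\tilde\zeta^{N-1}$ for a holomorphic coordinate $\tilde\zeta$. Therefore, for small $\delta$,
\[
D_\delta=\big\{|\tilde\zeta|<(\delta/\rho^2)^{1/(N-1)}\big\}
\]
is a smooth disc, which shrinks to $0$ as $\delta\to0$. Define three holomorphic chains in the bidisc of Lemma \ref{coordinates} by the parametrizations
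\begin{align*}
\Sigma&:\quad u &&\text{on }\overline D\setminus D_\delta,\\
\Sigma_+&:\quad u_+=(\rho,\ \delta\psi/\rho) &&\text{on }\overline D,\\
\Sigma_-&:\quad u_-=(\delta\psi/\rho,\ \rho) &&\text{on }\overline{D_\delta}.
\end{align*}
Their boundaries agree up to the circle action:
\begin{equation}\label{twist}
u=e^{i\vartheta_+}\cdot u_+\ \text{ on }\partial D,\qquad u=e^{i\vartheta_-}\cdot u_-\ \text{ on }\partial D_\delta,
\end{equation}
where $\vartheta_+=N\theta$ and $\vartheta_-=(N-1)\arg\tilde\zeta$.

Let $\mu_\pm$ be the push-forward of $d\vartheta_\pm/2\pi$ under $\pi\circ u$. These are positive measures on $B$, of total measure $N$ and $N-1$ respectively. We split $\mu_+=\mu_3+\mu_4$ according to $\partial D=J_3\cup J_4$, so that $\mu_3$ and $\mu_4$ each have total measure $N/2$.

Let $S$ be the average of the current $\Sigma-\Sigma_++\Sigma_-$ over the circle action.

\begin{lemma}\label{neck}
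The real normal current $S$ satisfies
\begin{align}
\partial S&=\int O(x)\,d\mu_+(x)-\int O(x)\,d\mu_-(x),\label{boundaryS}\\
\frac{\Area(S)}{2\pi}&\leq\int s\,d\mu_+-\int s\,d\mu_-+C_1\delta^2,\label{areaS}
\end{align}
where $C_1$ is independent of both $N$ and $\delta$.
\end{lemma}
\begin{proof}
Both sides of \eqref{boundaryS} are invariant, so it suffices to test them on an invariant $1$-form $\nu$. By \eqref{twist}, we have $u^*\nu-u_\pm^*\nu=\nu(\xi)\,d\vartheta_\pm$ on the corresponding boundary circle. Stokes' theorem gives
\begin{equation}\label{stokes}
S(d\nu)=2\pi\int\nu(\xi)\,d\mu_+-2\pi\int\nu(\xi)\,d\mu_- .
\end{equation}
This is \eqref{boundaryS}, because $O(x)(\nu)=2\pi\,\nu(\xi)$.

The form $\omega_1$ has an invariant primitive $\nu$ on the ball $\pi^{-1}(B)$. Then $d(\nu(\xi))=-\iota_\xi\omega_1=ds$. Since $\xi$ vanishes over $p_2=0$, it follows that $\nu(\xi)=s$. The three chains are calibrated by $\omega_1$, so
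\begin{align*}
\Area(S)&\leq\Area(\Sigma)+\Area(\Sigma_+)+\Area(\Sigma_-)\\
&=S(\omega_1)+2\Area(\Sigma_+).
\end{align*}
By Lemma \ref{coordinates}(3), $\Area(\Sigma_+)\leq C_0\delta^2\int_D|\psi'|^2$. Together with \eqref{stokes}, this proves \eqref{areaS} with $C_1=\pi^{-1}C_0\int_D|\psi'|^2$.
\end{proof}

We close up $S$ with invariant surfaces, setting
\[
T=S+C_{12}+\int C(p_1,x)\,d\mu_-(x)+\sum_{j=3,4}\int C(x,p_j)\,d\mu_j(x).
\]

\begin{proposition}\label{competitor}
The current $T$ is a compactly supported real normal cycle in the class $\frac N2\alpha$. For fixed $N$ and $\delta\to0$,
\[
\Area(T)\leq\mW\big(\tfrac N2\alpha\big)-2\pi(NG-C_1)\,\delta^2+o(\delta^2).
\]
\end{proposition}
\begin{proof}
We have $\partial T=0$ by \eqref{cylinder} and \eqref{boundaryS}. To find the class of $T$, replace $C(p_1,x)$ by $C_{12}+C(p_2,x)$, and $C(x,p_j)$ by $C(x,p_2)+C_{2j}$. This changes $T$ by a boundary. The result is the sum of
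\[
N\,C_{12}+\tfrac N2\,(C_{23}+C_{24})
\]
and a cycle supported in the ball $\pi^{-1}(B)$. Its class is $\frac N2\alpha$.

By \eqref{cylinder} and \eqref{areaS},
\begin{equation}\label{areaT}
\frac{\Area(T)}{2\pi}\leq d+\int\big(|x-p_1|-s\big)\,d\mu_-+\sum_{j=3,4}\int\big(|x-p_j|+s\big)\,d\mu_j+C_1\delta^2 .
\end{equation}
For $x=(s,y)\in B$ we have
\[
|x-p_1|-s\leq d+\frac{|y|^2}{2(d-\varepsilon)},\qquad |x-p_j|+s\leq d_j+\frac{|y-\delta y_j|^2}{2(d_j-\varepsilon)} .
\]
On the support of $\mu_-$ we have $|y|\leq\delta\max_{\partial D_\delta}|\psi|=o(\delta)$, because $D_\delta$ shrinks to a zero of $\psi$. So the first two terms on the right of \eqref{areaT} add up to at most $Nd+o(\delta^2)$. The sum over $j$ is at most
\[
\sum_{j=3,4}\bigg(\frac N2\,d_j+\frac{N\delta^2}{2(d_j-\varepsilon)}\int_{J_j}|\psi-y_j|^2\,\frac{d\theta}{2\pi}\bigg).
\]
Subtracting $N/2$ times \eqref{Wexpansion}, and recalling the definition of $G$, we obtain the claim.
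\end{proof}

\begin{proof}[Proof of Theorem \ref{unbounded}]
Choose $N$ with $NG>C_1$. By Proposition \ref{competitor}, $\Area(T)<\mW(\frac N2\alpha)$ for all small $\delta$. The limit of $\mA(n\alpha)/n$ exists by subadditivity. Applying Theorem \ref{federer} in a large compact domain gives
\[
\lim_{n\to\infty}\frac{\mA(n\alpha)}{n}\leq\frac2N\Area(T)<\mW(\alpha).
\]
Hence $\mA(n\alpha)<\mW(n\alpha)$ for all large $n$, and the displaced configuration has critical mass greater than $m$. As $m$ was arbitrary, $m_*$ is unbounded near $\bp$.

Condition \eqref{gap} holds whenever $|p_2-p_1|\leq|p_3-p_2|$, and so for equally spaced points. Suppose finally that five centres $q_1,\dots,q_5$ lie on a line in this order. If $|q_3-q_2|\leq|q_4-q_3|$, we use $(q_2,q_3,q_4,q_5)$. Otherwise we use $(q_4,q_3,q_2,q_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set of $\bp$ with $(\bp,m)\in\mB$ is open by Lemma \ref{monotone}, and it is non-empty by Theorem \ref{unbounded}. For such a $\bp$, take a minimizer in a class with $\mA<\mW$. It is not piecewise holomorphic. By Proposition \ref{existence} and Lemma \ref{invariant}, one of its components has the required properties.
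\end{proof}

\begin{remark}
A class involving only two centres is a multiple of some $[C_{ij}]$, and so has a calibrated holomorphic representative. Thus $\alpha$ involves as few centres as possible.
\end{remark}

\section{Minimizers for Large Mass}

It remains to prove that the critical mass is finite. The maximum in \eqref{dual} is always attained at one of the finitely many vertices of the polytope $\mathcal L$. By Lemma \ref{calibration}, it is therefore enough to prove the following.

\begin{proposition}\label{largemass}
Let $v$ be a vertex of $\mathcal L$. There are $f$ and $V$ as in Lemma \ref{calibration}, independent of $m$, such that $c(\nabla f,b)\leq1$ almost everywhere for all sufficiently large $m$.
\end{proposition}

Given a Lipschitz function $h$ and a vector field $V$ on a subset of $U$, write
\[
Z(h,V)=h\nabla\Phi+V .
\]
We call $(h,V)$ \emph{admissible} if $E=\nabla h$ and $b=Z(h,V)/(m+\Phi)$ satisfy \eqref{comass} almost everywhere for all large $m$. If $|\nabla h|\leq1$, each of the following conditions on $Z=Z(h,V)$ implies admissibility, where $C$ is any constant:
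\begin{itemize}
\item[(a)] $\nabla h\times Z=0$ and $|Z|\leq\Phi+C$;
\item[(b)] $|\nabla h\times Z|^2\leq C(1-|\nabla h|^2)$ and $|Z|\leq C$.
\end{itemize}
For a fixed $V$, admissibility is preserved under maxima and minima of functions. Indeed, at almost every point, the value and the gradient of $\max\{h,h'\}$ agree with those of $h$ or with those of $h'$. This will allow us to glue local solutions.

\subsection{Tight segments}
Fix a vertex $v$. An oriented segment $\gamma=[p_i,p_j]$, with $i\neq j$, is \emph{tight} if $v_j-v_i=|p_j-p_i|$. Let $K$ be the union of the tight segments. It contains every centre, since otherwise $v$ could be varied in two opposite directions within $\mathcal L$. For a tight segment $\gamma=[p_i,p_j]$ with unit direction $e$, set
\[
L_\gamma(x)=v_i+\langle x-p_i,e\rangle .
\]

\begin{lemma}\label{tight}
The functions $L_\gamma|_\gamma$ define a $1$-Lipschitz function $f_0$ on $K$, with $f_0(p_i)=v_i$. If $f_0(q')-f_0(q)=|q'-q|$, then $[q,q']\subset K$. Two distinct maximal tight segments can meet only at a point that is initial for both or final for both.
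\end{lemma}
\begin{proof}
Let $\gamma$ be a tight segment with initial point $p_i$, and let $\gamma'$ be one with final point $p_j$. For $q\in\gamma$ and $q'\in\gamma'$,
\begin{align*}
L_{\gamma'}(q')-L_\gamma(q)&=v_j-v_i-|q-p_i|-|p_j-q'|\\
&\leq|p_j-p_i|-|q-p_i|-|p_j-q'|\leq|q'-q| .
\end{align*}
If equality holds, then $p_i,q,q',p_j$ lie in this order on $[p_i,p_j]$, which is either tight or a single point. This proves the first two claims.

Suppose that $q\in\gamma\cap\gamma'$ is neither initial for $\gamma$ nor final for $\gamma'$. The equality case with $q'=q$ shows that $\gamma$ and $\gamma'$ have the same direction, so their union is tight. If both are maximal, they coincide. The last claim follows by applying this also with the roles of $\gamma$ and $\gamma'$ exchanged.
\end{proof}

Thus each centre is of exactly one of three types. It is a \emph{source} if it is the initial point of all the maximal tight segments through it, and a \emph{sink} if it is the final point of all of them. Otherwise, it is an interior point of a unique maximal tight segment.

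\subsection{Local calibrations}

\begin{lemma}\label{local}
For small $\rho_0>0$, the set $\mN=\{\dist(\cdot,K)<\rho_0\}$ carries a Lipschitz function $h$, and $\mN\cap U$ carries a smooth divergence-free vector field $V$, such that:
\begin{enumerate}
\item $h=f_0$ on $K$, and $h=v_i\pm|x-p_i|$ near each source $(+)$ and each sink $(-)$;
\item the flux of $V$ out of a small sphere about $p_i$ is $2\pi v_i$;
\item $(h,V)$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $a>0$ so small that the closed balls of radius $2a$ about the centres are disjoint, and that each of them meets only those maximal tight segments that pass through its centre.

\emph{Step 1: two models.} If $\operatorname{div}Z=\langle\nabla h,\nabla\Phi\rangle$, then $V=Z-h\nabla\Phi$ is divergence-free, because $\Phi$ is harmonic. Suppose moreover that $h(p_i)=v_i$ and that $Z=O(|x-p_i|^{-1})$ near $p_i$. Then the flux of $V$ at $p_i$ is $2\pi v_i$.

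Along a maximal tight segment $\gamma$ with direction $e$, we take
\[
L_\gamma,\qquad Z_\gamma=\Phi\,e,\qquad V_\gamma=Z_\gamma-L_\gamma\nabla\Phi .
\]
This pair satisfies (a), also near any centres in the interior of $\gamma$.

Near a source $p=p_i$, write $x=p+rn$ with $|n|=1$ and $r<2a$. We take
\[
h_p=v_i+r,\qquad Z_p=\Big(\frac1{r^2}\int_0^rt^2\,\frac{d}{dt}\Phi(p+tn)\,dt\Big)\,n,\qquad V_p=Z_p-h_p\nabla\Phi .
\]
Then $\operatorname{div}Z_p=\partial_r\Phi$, and $Z_p=\big(-\frac1{2r}+O(r)\big)n$. So this pair also satisfies (a).

\emph{Step 2: the transition between the models.} Let $\gamma$ be a maximal tight segment starting at $p$. Let $s$ be the arclength along $\gamma$ from $p$, and let $\varrho$ be the distance from the line containing $\gamma$. Set
\[
(t_1,t_2,t_3,t_4)=(0.98,\ 0.995,\ 0.998,\ 1.02)\,a,\qquad \kappa(s)=\frac{100(a-s)}{a^2}.
\]
What we need from these numbers is that
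\begin{gather*}
\kappa'+\kappa^2<0\ \text{ on }[t_1,t_4],\qquad \kappa(t_1)>1/t_1,\qquad \kappa(t_4)<0,\\
\kappa>0\ \text{ on }[t_1,t_3],\qquad \kappa<1/s\ \text{ on }[t_2,t_4].
\end{gather*}
On the cylinder $Q=\{t_1\leq s\leq t_4,\ \varrho<\rho_0\}$, define
\[
h_*=L_\gamma+\tfrac12\kappa(s)\varrho^2,\qquad h=\max\big\{L_\gamma,\ \min\{h_p,h_*\}\big\}.
\]
We have $h_p=L_\gamma+\varrho^2/(2s)+O(\varrho^4)$. Hence, for small $\rho_0$,
\begin{equation}\label{pieces}
h=\begin{cases}\min\{h_p,h_*\}&\text{if }s\leq t_2,\\ h_*&\text{if }t_2\leq s\leq t_3,\\ \max\{L_\gamma,h_*\}&\text{if }s\geq t_3.\end{cases}
\end{equation}
Moreover, $h=h_p$ near $s=t_1$, and $h=L_\gamma$ near $s=t_4$.

Since $Q$ is convex, $V_\gamma-V_p=\curl A$ on $Q$ for some smooth $A$. After subtracting a gradient, we may assume that $A$ vanishes on the axis of $Q$. Choose a smooth function $\chi(s)$ equal to $0$ for $s\leq t_2$ and to $1$ for $s\geq t_3$, and set
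\[
V=V_p+\curl(\chi A).
\]
This field equals $V_p$ for $s\leq t_2$, and $V_\gamma$ for $s\geq t_3$.

On the axis we have $V=(1-\chi)V_p+\chi V_\gamma$ and $h_*=h_p=L_\gamma$. So on the axis $Z(h_*,V)=(1-\chi)Z_p+\chi Z_\gamma$, which is parallel to $e=\nabla h_*$. By smoothness,
\[
|\nabla h_*\times Z(h_*,V)|\leq C\varrho\quad\text{on }Q .
\]
On the other hand,
\[
1-|\nabla h_*|^2=-(\kappa'+\kappa^2)\varrho^2-\tfrac14(\kappa')^2\varrho^4,
\]
which is at least a positive multiple of $\varrho^2$ when $\rho_0$ is small. Thus $(h_*,V)$ satisfies (b) on $Q$. In view of \eqref{pieces} and Step 1, the pair $(h,V)$ is admissible on $Q$.

\emph{Step 3: assembly.} At a sink, we apply the same construction to $-v$ and change the signs of $h$ and $V$. This is consistent with the model along $\gamma$, since $(L_\gamma,V_\gamma)$ changes sign with $v$.

For small $\rho_0$, the transition cylinders are disjoint. Their complement in $\mN$ consists of one piece around each source or sink, and one piece around the middle of each maximal tight segment. On these pieces we use the models of Step 1.
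\end{proof}

\subsection{Global calibrations}

\begin{proof}[Proof of Proposition \ref{largemass}]
Take $\mN$, $h$ and $V$ from Lemma \ref{local}, with $\rho_0$ so small that $\mN$ deformation retracts onto the graph $K$. Then $H_2(\mN\cap U;\R)$ is generated by small spheres about the centres.

The divergence-free field $V+\sum_iv_i\nabla\phi_i$ has zero flux through these spheres, so it equals $\curl A$ on $\mN\cap U$. Multiply $A$ by a cut-off function supported in $\mN$ and equal to $1$ on a smaller neighbourhood $\mN'$ of $K$. This gives a field on all of $U$, of the form required in Lemma \ref{calibration}, which we still call $V$. It is unchanged on $\mN'$, and it is $O(|x|^{-2})$ at infinity.

We now extend $h$. Let $\mN''$ be an open neighbourhood of $K$ with closure in $\mN'$. By Lemma \ref{tight}, for $x\notin K$ and $q,q'\in K$,
\[
f_0(q')-f_0(q)<|x-q|+|x-q'| .
\]
Since $K$ is compact and the right-hand side tends to infinity with $x$, there is $\ell\in(0,1)$ such that
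\begin{equation}\label{strict}
f_0(q')-f_0(q)\leq\ell\,\big(|x-q|+|x-q'|\big)\qquad\text{for all }x\notin\mN'',\ q,q'\in K .
\end{equation}
Define two $\ell$-Lipschitz functions on $\R^3$, in the manner of McShane's extension, by
\[
f^+(x)=\max_{q\in K}\big(f_0(q)-\ell|x-q|\big),\qquad f^-(x)=\min_{q\in K}\big(f_0(q)+\ell|x-q|\big).
\]
By \eqref{strict}, $f^+\leq f^-$ outside $\mN''$. Hence
\[
f=\begin{cases}\min\big\{f^+,\ \max\{f^-,h\}\big\}&\text{on }\mN',\\ f^+&\text{outside }\mN''\end{cases}
\]
is a well-defined Lipschitz function on $\R^3$.

We claim that $f^-\leq h\leq f^+$, and so $f=h$, near each centre $p_i$. If $p_i$ is not a sink, a tight segment leaves it, and so $f^+(p_i)>v_i$. Then $f^+>h$ near $p_i$. If $p_i$ is a sink, then near $p_i$
\[
f^+\geq v_i-\ell|x-p_i|\geq v_i-|x-p_i|=h .
\]
The inequality $f^-\leq h$ is proved in the same way, which gives the claim.

Outside any neighbourhood of the centres, the fields $Z(f^\pm,V)$ are bounded, because $f^\pm$ grow at most linearly and $\nabla\Phi=O(|x|^{-2})$. Since $|\nabla f^\pm|\leq\ell<1$, the pairs $(f^\pm,V)$ satisfy (b) there. The pair $(h,V)$ is admissible on $\mN'$. It follows that $(f,V)$ is admissible on $U$.
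\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
Let $m_*$ be as in Definition \ref{defcritical}. We have already seen that it is lower semicontinuous. By Proposition \ref{largemass}, Lemma \ref{calibration} and \eqref{dual}, for large $m$ we have $\mA(\alpha)\geq\mW(\alpha)$ for every class $\alpha$. So $m_*<\infty$.

For $m\geq m_*$ we have $(\bp,m)\notin\mB$, which means that $\mA=\mW$. In particular, every optimal plan gives a minimizer. For $m>m_*$, Lemma \ref{monotone} shows that every minimizer is piecewise holomorphic. By Lemma \ref{invariant} it is a sum of spheres $C_{ij}$, and as its area is $\mW(\alpha)$, the multiplicities form an optimal plan. This proves (1).

Now let $m<m_*$, and choose an integral class $\alpha_0$ with $\Delta=\mW(\alpha_0)-\mA(\alpha_0)>0$. Consider the open cone of real classes $\alpha$ such that $\mW(\alpha-t\alpha_0)<t\Delta/4$ for some $t>0$. Given an integral class $\alpha$ in this cone, put $n=\lfloor t\rfloor$ and $\beta=\alpha-n\alpha_0$. Then $\mW(\beta)\leq t\Delta/4+\mW(\alpha_0)$, and
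\[
\mA(\alpha)\leq n\,\mA(\alpha_0)+\mW(\beta)\leq\mW(\alpha)-n\Delta+2\,\mW(\beta).
\]
The right-hand side is smaller than $\mW(\alpha)$ when $t$ is large, and this excludes only finitely many integral classes. A minimizer in any of the remaining classes is not piecewise holomorphic. Together with Lemma \ref{invariant}, this proves (2).
\end{proof}

\end{document}
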